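# LIMIT LAWS AND CONVERSE THEOREMS FOR MAX–SUM PROCESSES WITH RENEWAL STOPPING

Claude

*Autonomous unpublished manuscript*

We study maxima and sums of i.i.d. random variables stopped when a renewal process first exceeds a high level. The waiting times, their dependence on the observations and the normalization are arbitrary. We find all limit laws of the stopped maximum. They are indexed by an extreme value law and a convex function. For the stopped sum we prove that, apart from one trivial case, either the limit is stable or the summands obey a classical stable limit theorem, and we find all limit laws with finite variance. The corresponding converse for the waiting times is false.

**1. Introduction.** This article is concerned with the limit laws of maxima and sums that are stopped by a renewal process. Let $(\xi_k,\gamma_k,\kappa_k)$, $k\ge1$, be i.i.d. copies of a vector $(\xi,\gamma,\kappa)$ with values in $\mathbb R\times\mathbb R\times[0,\infty)$, where $P\{\kappa>0\}>0$. Put

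$$M_n=\max_{k\le n}\xi_k,\qquad S_n=\sum_{k\le n}\gamma_k,\qquad T_n=\sum_{k\le n}\kappa_k,$$

$$\nu(t)=\min\{n:T_n>t\},\qquad U(t)=E\nu(t).$$

The triple $(M_{\nu(t)},S_{\nu(t)},T_{\nu(t)})$ is the *max–sum process with renewal stopping* of Silvestrov and Teugels (2004). Two examples show why the components should be allowed to depend on each other.

EXAMPLE 1. Let $\kappa_k$ be the waiting time for the $k$th insurance claim and let $\xi_k=\gamma_k$ be its size. We obtain the largest claim and the total amount, up to and including the first claim after time $t$. A long quiet period may well announce a large claim.

EXAMPLE 2. Cut a recurrent Markov chain into excursions from a fixed state. Let $\kappa_k$ be the duration of the $k$th excursion, $\xi_k$ its height and $\gamma_k$ the reward collected on it. Here the dependence is typically strong, and the duration need have neither a finite mean nor a regular tail.

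Silvestrov and Teugels (2004) proved that joint convergence of the normalized triples $(M_n,S_n,T_n)$ is inherited by the stopped process. This is one half of a limit theory. For nonrandom sample sizes the other half consists of the theorems of Fisher–Tippett–Gnedenko and Lévy–Khinchin, which start from the mere existence of a limit. We ask the same questions for renewal stopping. Which laws occur as limits, and what does convergence imply about $(\xi,\gamma,\kappa)$?

For maxima with a random sample size, mixtures of extreme value laws were obtained by Berman (1962) and Barndorff-Nielsen (1964). Renewal stopping with infinite mean was studied by Anderson (1987), Meerschaert and Stoev (2009) and Basrak and Špoljarić (2015). The closest work is that of Hees and Scheffler (2018a, b). They allow arbitrary dependence, assume that $(M_n,T_n)$ is attracted to a sum–max stable law, and compute the limit of the stopped maximum.

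For sums, limit theorems under joint attraction of $(S_n,T_n)$ belong to the theory of coupled continuous time random walks. See Becker-Kern, Meerschaert and Scheffler (2004), Straka and Henry (2011) and Jurlewicz, Kern, Meerschaert and Scheffler (2012). Converse theorems are classical for special summands. Feller (1949) and Darling and Kac (1957) cover $\gamma=1$, while Dynkin (1955) and Lamperti (1958) cover $\gamma=\kappa$. Kesten (1962) studied the possible limit laws of occupation times of semi-Markov chains. Glynn and Whitt (2002) proved the necessity of the moment conditions in the central limit theorem for cumulative processes. We know of no earlier converse that allows arbitrary dependence, waiting times and normalization at once.

Our first main result, Theorem 3.1, states that the nondegenerate limit laws of $(M_{\nu(t)}-a(t))/b(t)$ are exactly

$$\Lambda(x)=1-\frac{\pi(x)}{l(\pi(x))},$$

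where $e^{-\pi}$ is an extreme value distribution function and $l$ is a convex function with $\max(1,v)\le l(v)\le1+v$. Moreover, $\xi$ must be attracted to $e^{-\pi}$.

Theorems 4.1 and 4.2 treat sums. If $S_{\nu(t)}/b(t)$ has a nonzero weak limit, then $\gamma$ is attracted to a strictly stable law. With centering, the only further possibilities are a stable limit, attraction of $\gamma$ to a stable law of index at most one, and the case $\gamma=c\kappa$, $E\kappa<\infty$. This gives the complete list of limits with finite variance.

The converse theorems of Darling–Kac and Dynkin–Lamperti suggest that convergence should also force regular variation of $U$. Theorem 5.2 shows that it does not, even when the maximum and the sum converge jointly. Our results therefore cannot be reduced to the case of joint attraction.

Section 2 contains the basic inequalities. Maxima, sums and the mixed process are treated in Sections 3, 4 and 5. Section 6 contains examples and states what remains open.

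**2. Renewal stopping.** In this section we collect the estimates that are common to maxima and sums. Nondecreasing functions on $[0,\infty)$ are identified with measures, and $*$ is the convolution of measures. The letter $C$ denotes constants, and $\mathbf e$ is a standard exponential variable.

2.1. *The renewal function and the overshoot.* Put $\bar F(t)=P\{\kappa>t\}$, $m(t)=\int_0^t\bar F(y)\,dy$ and $R(t)=T_{\nu(t)}-t$. We have $U(t)=\sum_{n\ge0}P\{T_n\le t\}$ and the standard relations

$$U([y,y+z])\le U(z),\qquad t\le U(t)m(t)\le2t,\qquad E\binom{\nu(t)+k-1}{k}=U^{*k}(t)\le U(t)^k. \tag{2.1}$$

The middle one follows from Wald's identity for $\min(\kappa_k,t)$; see Erickson (1973). In particular, $U$ is subadditive and all moments of $\nu(t)/U(t)$ are bounded. The jumps of $U$ are at most $U(0)$. Hence, for any $n_j\to\infty$, there are $t_j\to\infty$ with $U(t_j)=n_j+O(1)$.

LEMMA 2.1. *For all $t,z>0$,*

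$$P\{R(t)>2z\}\le2\Big(\frac{m(t+2z)}{m(z)}-1\Big),\qquad \sup_{s\le2t}P\{R(s)>z\}\ge\frac12\Big(1-\frac{m(z)}{m(t)}\Big).$$

PROOF. We have $P\{R(t)>z\}=\int_{[0,t]}\bar F(t-y+z)\,U(dy)$. Cutting $[0,t]$ into intervals of length $z$ gives

$$P\{R(t)>2z\}\le U(z)\sum_{0\le k\le t/z}\bar F((k+2)z)\le\frac{U(z)}z\big(m(t+2z)-m(z)\big).$$

Also $\int_0^{2t}P\{R(s)>z\}\,ds\ge U(t)(m(t)-m(z))$ by Fubini's theorem. Now use (2.1). $\square$

2.2. *An inequality of Wald type.* The next lemma allows us to pass from the stopped process back to a single step.

LEMMA 2.2. *Let $\chi_k$ be a fixed complex function of the $k$th step, with $|\chi_k|\le1$. Put $\Pi_n=\chi_1\cdots\chi_n$ and $g=U(t)(1-E\chi_1)$. Then*

$$1-E\Pi_{\nu(t)}=(1-E\chi_1)\sum_{n\ge0}E[\Pi_n;T_n\le t], \tag{2.2}$$

*and, with an absolute constant $C$,*

$$|1-E\Pi_{\nu(t)}-g|\le C|g|^{3/2}. \tag{2.3}$$

PROOF. Take expectations in $1-\Pi_{\nu(t)}=\sum_{n<\nu(t)}\Pi_n(1-\chi_{n+1})$ to get (2.2). Next,
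$$E|1-\Pi_n|^2\le2\operatorname{Re}(1-E\Pi_n)\le2n|1-E\chi_1|.$$
By the Cauchy–Schwarz inequality, the left side of (2.3) is at most
$$|1-E\chi_1|^{3/2}\sum_n\big(2nP\{\nu(t)>n\}\big)^{1/2}.$$
Since $P\{\nu(t)>n\}\le\min(1,24U(t)^4/n^4)$, the sum is at most $CU(t)^{3/2}$. $\square$

LEMMA 2.3. *Let $t_j\to\infty$ and let $X_{j,k}=x_j(\gamma_k,\kappa_k)$ be real. If the sums $\sum_{k\le\nu(t_j)}X_{j,k}$ are tight, then along a subsequence*
$$K_j(\theta)=U(t_j)(1-Ee^{i\theta X_{j,1}})\to K(\theta)$$
*locally uniformly. Along this subsequence the processes $\sum_{k\le xU(t_j)}X_{j,k}$, $x\ge0$, converge in the Skorokhod $J$-topology to a Lévy process with characteristic function $e^{-xK}$.*

PROOF. Let $\varepsilon>0$ satisfy $C\sqrt\varepsilon\le1/2$. On some interval $|\theta|\le\theta_0$, the characteristic functions of all the stopped sums differ from 1 by less than $\varepsilon/2$. By (2.3), $|K_j|$ does not take the value $\varepsilon$ there. By continuity, $|K_j|<\varepsilon$ there.

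The characteristic functions $e^{-K_j}$ are thus equicontinuous at zero, so their laws are tight. This gives the first assertion. The second follows because, for row-wise i.i.d. arrays, convergence of the sums implies $J$-convergence of the partial sum processes [Skorokhod (1957)]. $\square$

**3. Max processes with renewal stopping.** We first remove the marginal law of $\xi$. We then prove a convexity property and finally identify the limit laws.

3.1. *Reduction to uniform variables.* After enlarging the probability space we may write $\xi_k=Q(\eta_k)$. Here $Q$ is nonincreasing, $\eta_k$ is uniform on $(0,1)$ and the steps $(\eta_k,\gamma_k,\kappa_k)$ are i.i.d. Then $M_{\nu(t)}=Q(\eta^*(t))$, where $\eta^*(t)=\min_{k\le\nu(t)}\eta_k$. For $0\le w<w'<1$ put

$$U_w(t)=\sum_{n\ge0}P\{T_n\le t,\ \eta_1>w,\dots,\eta_n>w\},\qquad F_{w,w'}(t)=P\{\kappa\le t,\ w<\eta\le w'\}.$$

Thus $U_w\le U_0=U$ as measures. By (2.2), $P\{\eta^*(t)\le w\}=wU_w(t)$. Splitting at the first $k$ with $\eta_k\le w'$, we find

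$$U_w-U_{w'}=U_w*U_{w'}*F_{w,w'}, \tag{3.1}$$

and therefore

$$0\le\frac1{U_{w'}(t)}-\frac1{U_w(t)}\le F_{w,w'}(t)\le w'-w. \tag{3.2}$$

For $0\le v<U(t)$ define

$$l_t(v)=\frac{U(t)}{U_{v/U(t)}(t)},\qquad G_t(v)=P\{U(t)\eta^*(t)\le v\}=\frac v{l_t(v)}.$$

The function $l_t$ is nondecreasing and 1-Lipschitz, and $\max(1,v)\le l_t(v)\le1+v$. Every sequence $t_j\to\infty$ thus has a subsequence along which $l_t\to l$ locally uniformly. The limit $G(v)=v/l(v)$ is a continuous distribution function, and

$$v/(1+v)\le G(v)\le v. \tag{3.3}$$

3.2. *Convexity.* We show that if $l_t$ converges as $t\to\infty$, then its limit is convex. The first lemma deals with levels at which $U$ is almost constant.

LEMMA 3.1. *Let $s_j\to\infty$, $U(s_j/3)\sim U(s_j)$ and $U(t_j)/U(s_j)\to u\in(0,1)$. If $l_{s_j}\to l$ and $l_{t_j}\to\tilde l$, then $\tilde l(uv)/u-l(v)$ is nonincreasing in $v$.*

PROOF. Let $v<v'$, $w=v/U(s_j)$ and $w'=v'/U(s_j)$. We have $U_w(s_j)\ge U(s_j)/(1+v)$, and $U_w\le U$ as measures. Hence $U_w(s_j/3)\sim U_w(s_j)$, and likewise for $w'$.

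The right side of (3.1) at $s_j$ is at least the product of its three factors at $s_j/3$. Also $t_j\le s_j/3$ for large $j$. With (3.2) this gives

$$\frac1{U_{w'}(t_j)}-\frac1{U_w(t_j)}\le F_{w,w'}(s_j/3)\le(1+o(1))\Big(\frac1{U_{w'}(s_j)}-\frac1{U_w(s_j)}\Big).$$

Multiply by $U(s_j)$ and pass to the limit. $\square$

In general we use a maximum principle at the levels where $U$ grows most slowly. The choice of extremal levels is in the spirit of the Pólya peak method for Mercerian theorems; see Bingham, Goldie and Teugels (1987), Chapters 2 and 5.

LEMMA 3.2. *If $l_t\to l$ as $t\to\infty$, then $l$ is convex.*

PROOF. It suffices to prove, for every $r\ge1$, that

$$l(rv')-l(rv)\ge r\big(l(v')-l(v)\big),\qquad0\le v<v'. \tag{3.4}$$

Indeed, then $l'(rv)\ge l'(v)$ whenever both derivatives exist, and $l$ is Lipschitz. The set of $r$ satisfying (3.4) is closed, and closed under multiplication. So it is enough to find such $r>1$ arbitrarily near 1.

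For $\lambda>1$ put
$$r(\lambda)=\liminf_{t\to\infty}U(\lambda t)/U(t).$$
Since $U(t)=O(t)$, we have $1\le r(\lambda)\le\lambda$. Let $t_j\to\infty$ attain the lower limit.

(i) Suppose that $r(\lambda)=1$ for some $\lambda>1$. Along a subsequence, the measures $\mu_j(A)=U(t_jA)/U(t_j)$ converge vaguely on $[0,\infty)$ to a measure $\mu$ with no mass in $(1,\lambda)$. The Cauchy–Schwarz inequality and $(n+1)^2\le2\binom{n+2}2$ give
$$\mu_j^{*2}(A)^2\le2\mu_j(A)\mu_j^{*3}(A).$$
Hence $\mu*\mu$ vanishes on every open set on which $\mu$ vanishes. The support of $\mu$ is therefore closed under addition, so it misses $(0,\lambda-1)$.

It follows that $s_j=(\lambda-1)t_j/2$ satisfies $U(s_j/3)\sim U(s_j)$. Lemma 3.1 with $\tilde l=l$ and $u=1/r$ now gives (3.4) for all $r>1$.

(ii) Otherwise $r(\lambda)>1$ for all $\lambda>1$, and it suffices to prove (3.4) for $r=r(\lambda)$. Put

$$\psi(v)=\frac{r\,l(v)}{l(rv)},\qquad\underline\psi(v)=\min_{0\le x\le v}\psi(x).$$

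The function $\psi$ is continuous, and $\psi(v)=G(rv)/G(v)\ge1$ for $v>0$. Fix $0<v<v'$ and $\varepsilon>0$. Let $w=v/U(t_j)$ and $w'=v'/U(t_j)$. As $y\to\infty$, uniformly in those $j$ for which $y\le t_j$,

$$\frac{U_w(\lambda y)}{U_w(y)}=(1+o(1))\frac{G(wU(\lambda y))}{G(wU(y))}\ge(1+o(1))\,\psi(wU(y)).$$

Here we used that $G(x)$ is nondecreasing and $G(x)/x$ is nonincreasing. Thus there is a $y_0$, independent of $j$, such that

$$U_w(\lambda y)\ge(1-\varepsilon)\,\underline\psi(v)\,\big(U_w(y)-U(y_0)\big)^+,\qquad0\le y\le t_j.$$

The same holds for $w'$ and $v'$. The last factor is the distribution function of a measure obtained from $U_w$ by removing mass at most $U(y_0)$. Convolution preserves inequalities between distribution functions, so for $y\le t_j$,

$$U_w*U_{w'}(\lambda y)\ge(1-\varepsilon)^2\,\underline\psi(v)\underline\psi(v')\,\big(U_w*U_{w'}(y)-2U(y_0)U(t_j)\big).$$

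Now use (3.1), the inequality $\lambda t_j-z\ge\lambda(t_j-z)$ for $z\ge0$, and the fact that $F_{w,w'}$ has mass $(v'-v)/U(t_j)$. We get

$$(U_w-U_{w'})(\lambda t_j)\ge(1-\varepsilon)^2\,\underline\psi(v)\underline\psi(v')\,(U_w-U_{w'})(t_j)-O(1).$$

Divide by $U(t_j)$, let $j\to\infty$ and then $\varepsilon\to0$. This yields

$$\frac{\psi(v)}{l(v)}-\frac{\psi(v')}{l(v')}\ge\underline\psi(v)\underline\psi(v')\Big(\frac1{l(v)}-\frac1{l(v')}\Big). \tag{3.5}$$

By continuity (3.5) also holds for $v=0$.

Suppose that $\psi(v')>\underline\psi(v')=:A$ for some $v'$. Choose $v<v'$ with $\psi(v)=A$. Then $\underline\psi(v)=A$. Since $A^2\ge A$, (3.5) gives $\psi(v')\le A$, a contradiction. Hence $\underline\psi=\psi$, and (3.5) simplifies to (3.4). $\square$

3.3. *The limit laws.* Let $\mathcal L$ be the class of convex functions $l$ on $[0,\infty)$ with $\max(1,v)\le l(v)\le1+v$. Our first main result is the following.

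THEOREM 3.1. *A nondegenerate distribution function $\Lambda$ is the weak limit, as $t\to\infty$, of $(M_{\nu(t)}-a(t))/b(t)$, for some law of $(\xi,\kappa)$ and some $a(t)$ and $b(t)>0$, if and only if*

$$1-\Lambda(x)=\frac{\pi(x)}{l(\pi(x))}, \tag{3.6}$$

*where $e^{-\pi}$ is an extreme value distribution function and $l\in\mathcal L$. The ratio is read as 1 where $\pi=\infty$. Whenever such convergence holds, $\xi$ belongs to the max-domain of attraction of $e^{-\pi}$.*

PROOF. Steps (i)–(iii) prove necessity, and step (iv) proves sufficiency. Put
$$h_t(v)=\frac{Q(v/U(t))-a(t)}{b(t)}.$$
Every sequence $t_j\to\infty$ has a subsequence along which $G_t\to G$ and $h_t\to h$ at the continuity points of a nonincreasing function $h$ with values in $[-\infty,\infty]$. If $\Theta$ has the continuous law $G$, then $h(\Theta)$ has law $\Lambda$.

Let $H$ be a nonincreasing function on $(0,1)$ such that $H(\eta)$ has law $\Lambda$. Then $H=h\circ G^{-1}$ almost everywhere. By (3.3),

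$$h\big(y/(1-y)\big)\le H(y)\le h(y)\qquad\text{for almost all }y\in(0,1). \tag{3.7}$$

In particular, $h$ is finite on $(0,1)$.

(i) We show that $H$ is not constant near zero. Suppose that $H=x^*$ on $(0,\delta)$. By (3.7), every limit $h$ equals $x^*$ there. Choose $y<1$ with $H(y-)<x^*$, and $\lambda>1$ with $\lambda y<1$.

Fix a limit $h$, attained along $t_j$. Let $0<v<v^*=\sup\{x:h(x)=x^*\}$ and $w_j=v/U(t_j)$. The function $s\mapsto P\{\eta^*(s)\le w_j\}$ increases to 1. Its initial value and its jumps are at most $w_jU(0)$. So there are $s_j\to\infty$ with $G_{s_j}(v_j)\to y$, where $v_j=w_jU(s_j)$. The limit points of $v_j$ lie in $[y,y/(1-y)]$. It follows that:

- $h_{s_j}(\varepsilon v_j)\to x^*$ for a small fixed $\varepsilon\in(0,1)$;
- $\limsup h_{s_j}(v_j)\le H(y-)<x^*$;
- $h_{s_j}(\lambda v_j)$ is bounded below, because $G_{s_j}(\lambda v_j)\le\lambda y+o(1)$.

Consequently,
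$$Q(\varepsilon w_j)-Q(\lambda w_j)\le C\big(Q(\varepsilon w_j)-Q(w_j)\big)$$
for large $j$. After division by $b(t_j)$ the right side tends to zero. Hence $h_{t_j}(\lambda v)\to x^*$ and $v^*\ge\lambda v$. This forces $v^*=\infty$, so $\Lambda$ is degenerate, a contradiction. By (3.7), no limit $h$ is constant near zero either.

(ii) Let $h$ be attained along $t_j$. For an integer $N\ge1$, choose $t_j'$ with $U(t_j)/U(t_j')\to N$, and let $h^{(N)}$ be a limit along $t_j'$. The function $h_{t_j}(v)$ is an increasing affine image of $h_{t_j'}(vU(t_j')/U(t_j))$. Both limits are finite and nonconstant for $v\in(0,1)$, so the coefficients converge. Thus
$$h(v)=\lambda_Nh^{(N)}(v/N)+\mu_N,\qquad\lambda_N>0,$$
at all continuity points. In particular, $h$ is finite on $(0,N)$, and hence on $(0,\infty)$. Applying (3.7) to $h^{(N)}$, we obtain

$$h\big(v/(1-v/N)\big)\le\lambda_NH(v/N)+\mu_N\le h(v)\qquad\text{for almost all }v<N.$$

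So the normalized maximum of $N$ independent variables with law $\Lambda$ converges weakly to $h(\mathbf e)$. By the Fisher–Tippett–Gnedenko theorem, $h=\mu+\sigma k_\rho$, where $\sigma>0$, $k_\rho(v)=v^{-\rho}/\rho$ for $\rho\ne0$, and $k_0(v)=-\log v$.

The index $\rho$ is determined by $\Lambda$. Letting $y\to0$ in (3.7) shows that $\sigma$ is determined by $\Lambda$, and that so is $\mu$ if $\rho\le0$. Put $\mu(t)=h_t(1)-\sigma k_\rho(1)$. This function is bounded for large $t$, and

$$h_t(v)-\mu(t)\to\sigma k_\rho(v),\qquad G_t(v)-\bar\Lambda\big(\mu(t)+\sigma k_\rho(v)\big)\to0, \tag{3.8}$$

where $\bar\Lambda=1-\Lambda$ is continuous. The first relation says that $\xi$ is in the max-domain of attraction of the law of $h(\mathbf e)$.

Along any convergent subsequence, (3.6) holds with $\pi=h^{-1}$ and $l=\lim l_t$. It remains to find one subsequence for which $l$ is convex. If $\mu(t)$ converges, then so does $l_t$, and Lemma 3.2 applies.

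(iii) Suppose that $\mu(t)$ does not converge. Then $\rho>0$. After a fixed affine change we may assume that $\sigma k_\rho(v)=v^{-\rho}$ and $\liminf\mu(t)=0$. The left endpoint $x_-$ of $\Lambda$ is at least $\limsup\mu(t)$, so $x_->0$. Choose $s_j\to\infty$ with $\mu(s_j)\to0$. Then
$$l_{s_j}(v)\to l(v)=v\Phi(v^{-\rho}),\qquad\Phi=1/\bar\Lambda.$$

Let $w_j=x_-^{-1/\rho}/U(s_j)$. By (3.8), $P\{\eta^*(s_j)>w_j\}\to0$. Restarting the sequence at $\nu(t)$ shows that
$$P\{\eta^*(t+t')>w\}\ge P\{\eta^*(t)>w\}\,P\{\eta^*(t')>w\}.$$
Hence $P\{\eta^*(s_j/3)>w_j\}\to0$. Let $(u,\mu')$ be a limit point of $(U(s_j/3)/U(s_j),\mu(s_j/3))$. Then (3.8) gives $\mu'+u^{-\rho}x_-\le x_-$. Since $\mu'\ge0$, we get $u=1$. Thus $U(s_j/3)\sim U(s_j)$.

Now let $0<u<1$. Passing to a subsequence, choose $t_j$ with $U(t_j)/U(s_j)\to u$ and $\mu(t_j)\to\mu_u\ge0$. Put $\Delta_u(x)=\mu_u+(u^{-\rho}-1)x$. By Lemma 3.1, with $x=v^{-\rho}$, the nonnegative function

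$$x^{-1/\rho}\big(\Phi(x+\Delta_u(x))-\Phi(x)\big) \tag{3.9}$$

is nondecreasing in $x>0$. Since $U_w\le U$ as measures, we also have
$$0\le\bar\Lambda(x)-\bar\Lambda(x+\Delta_u(x))\le x^{-1/\rho}(1-u).$$
Therefore $\mu_u\to0$ as $u\uparrow1$, for otherwise $\bar\Lambda$ would be periodic on $(0,\infty)$.

Multiply (3.9) by the positive nondecreasing function $x/\Delta_u(x)$ and let $u\uparrow1$. It follows that $x^{1-1/\rho}\Phi'(x)$ is nondecreasing on the set where the derivative exists. Hence the locally Lipschitz function $\Phi(z^\rho)=z\,l(1/z)$ is convex. This is equivalent to convexity of $l$.

(iv) Let $l\in\mathcal L$ and $L(x,y)=y\,l(x/y)$. This function is convex and homogeneous, and it lies between $\max(x,y)$ and $x+y$. By the representation of Pickands (1981), $e^{-L(x,y)}$ is then the joint survival function of two standard exponential variables $\mathbf e_1,\mathbf e_2$. Put
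$$\xi=\pi^{-1}(\mathbf e_1),\qquad\eta=1-e^{-\mathbf e_1},\qquad\kappa=e^{1/\mathbf e_2}.$$
Then $\xi$ has law $e^{-\pi}$, and $\bar F(t)\sim m(t)/t\sim1/\log t$. Replacing the event $\{T_n\le t\}$ in the definition of $U_w$ by $\{\max_{k\le n}\kappa_k\le t\}$, we find

$$0\le\frac1{P\{\eta\le w\text{ or }\kappa>t\}}-U_w(t)\le\frac1{\bar F(t)}-U(t)\le\frac1{\bar F(t)}-\frac t{m(t)}=o(\log t).$$

Thus $U(t)\sim\log t$ and $l_t(v)\to L(v,1)=l(v)$. With the classical normalization for samples of size $[U(t)]$ we have $h_t\to\pi^{-1}$, and (3.6) follows. $\square$

**4. Sum processes with renewal stopping.** In this section we assume that

$$Z(t)=\frac{S_{\nu(t)}-a(t)}{b(t)}\Longrightarrow Z\qquad\text{as }t\to\infty, \tag{4.1}$$

where $b(t)>0$. Either $Z$ is nondegenerate, or $a\equiv0$ and $P\{Z\ne0\}>0$. Let $\varphi$ be the characteristic function of $Z$. *Stable* laws are nondegenerate, but we count a nonzero constant as *strictly stable* of index 1.

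4.1. *Sums without centering.* We begin with a construction that also serves for centered sums. Put $d=|a|+b$, $p=b/d$, $q=a/d$ and
$$K_t(\theta)=U(t)\big(1-Ee^{i\theta\gamma/d(t)}\big).$$
By Lemma 2.3, every sequence $t_j\to\infty$ has a subsequence along which $(K_t,p(t),q(t))$ converges. The set $\mathcal K$ of all limits $(K,p,q)$ is therefore compact. Along such a subsequence, $S_{[U(t)]}/d(t)$ converges to the law with characteristic function $e^{-K}$. By (2.3),

$$|1-e^{iq\theta}\varphi(p\theta)-K(\theta)|\le C|K(\theta)|^{3/2}. \tag{4.2}$$

In particular, $K\not\equiv0$.

Suppose that $t_j$ and $t_j'$ give the limits $(K,p,q)$ and $(K',p',q')$, and that $U(t_j)/U(t_j')\to N\in(0,\infty)$. Then $S_{[U(t_j)]}$ has nonzero weak limits under both scalings $d(t_j)$ and $d(t_j')$. Hence $d(t_j)/d(t_j')\to\lambda\in(0,\infty)$ and

$$K(\theta)=NK'(\theta/\lambda). \tag{4.3}$$

LEMMA 4.1. *For every element of $\mathcal K$, either $K$ is linear, or $e^{-K}$ is the characteristic function of a stable law whose domain of attraction contains the law of $Z$.*

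PROOF. For each integer $N$, choose $(K_N,p_N,q_N)\in\mathcal K$ and $\lambda_N$ as in (4.3). Apply (4.2) to this element at the point $\theta/\lambda_N$. This gives
$$\big|N\big(1-e^{iq_N\theta/\lambda_N}\varphi(p_N\theta/\lambda_N)\big)-K(\theta)\big|\le CN^{-1/2}|K(\theta)|^{3/2}.$$
So, for independent copies $Z_k$ of $Z$, the variables

$$\big(p_N(Z_1+\dots+Z_N)+Nq_N\big)/\lambda_N \tag{4.4}$$

converge, along the full sequence of integers, to the law with characteristic function $e^{-K}$. $\square$

THEOREM 4.1. *Let $S_{\nu(t)}/b(t)\Rightarrow Z$, where $P\{Z\ne0\}>0$. Then there are $\beta\in(0,2]$ and a function $B$, regularly varying of index $1/\beta$, such that $S_n/B(n)$ converges weakly to a strictly stable law of index $\beta$, and $b(t)\sim B(U(t))$. If $e^{-K}$ is the characteristic function of this law, then $1-\varphi(\theta)\sim K(\theta)$ as $\theta\to0$.*

PROOF. Here $p=1$ and $q=0$. By (4.4), every limit $K$ is the exponent of a strictly stable law, and hence is positively homogeneous. By (4.2), $K\sim1-\varphi$ at zero. These two facts determine $K$, so $K_t\to K$.

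Choose $t_n$ with $U(t_n)=n+O(1)$ and put $B(x)=b(t_{[x]})$. Then $S_n/B(n)$ converges to the stated law. The remaining assertions follow from the convergence of types. $\square$

4.2. *Centered sums.* With centering, the result depends on the following property of the waiting times. The letters A–D are reserved for the conditions of Silvestrov and Teugels (2004).

CONDITION E. $\liminf_{t\to\infty}U(t)\bar F(t)>0$, or equivalently $\liminf_{t\to\infty}t\bar F(t)/m(t)>0$.

THEOREM 4.2. *Let (4.1) hold with a nondegenerate $Z$.*

(a) *If Condition E holds, then $a(t)=O(b(t))$. Moreover, either $a(t)/b(t)$ converges, so that Theorem 4.1 applies, or $\gamma$ and $Z$ are attracted to the same stable law of index $\beta\le1$.*

(b) *If Condition E fails, then $Z$ is stable, unless $E\kappa<\infty$ and $\gamma=c\kappa$ a.s. for a constant $c$.*

The exception in (b) is real. In that case $S_{\nu(t)}-ct=cR(t)$, and for nonlattice $\kappa$ the overshoot converges to its stationary law.

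PROOF OF (a). If $Z$ is integrable, we change $a$ by a constant multiple of $b$ so that $EZ=0$.

Consider first an element of $\mathcal K$ with $K(\theta)=-ic\theta$. By Lemma 2.3, $pZ+q$ has the law of $c\tau$, where $\tau$ is a weak limit point of $\nu(t)/U(t)$. We have $E\tau=1$. The inequality $P\{\nu(t)\le n\}\ge1-(1-\bar F(t))^n$ and Condition E show that 0 is in the support of $\tau$. So $\tau$ is nondegenerate, and

$$p>0,\qquad q=c\ne0,\qquad-q/p\text{ is an endpoint of the support of }Z. \tag{4.5}$$

It is the left endpoint if $q>0$ and the right one if $q<0$. There are now three cases.

(i) All $K$ are linear. By (4.5) and $p+|q|=1$, the function $q(t)$ has at most one positive and one negative limit point, and zero is not a limit point. If both occurred, they would be attained along sequences with $|t_j-t_j'|\le1$. This contradicts (4.3) with $N=1$. So $a/b$ has a finite limit.

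In the other two cases some $K$ is stable, with index $\beta$. By Lemma 4.1, all elements of $\mathcal K$ then have the form
$$K(\theta)=rK_0(\theta)-ic\theta,$$
where $K_0$ is a fixed stable exponent with $\operatorname{Re}K_0(\theta)=|\theta|^\beta$, and $r\ge0$ is bounded.

(ii) Let $\beta\le1$. Then $|K(\theta)|^{3/2}=o(|\theta|^\beta)$ at zero, and (4.2) gives
$$-\log|\varphi(p\theta)|=(r+o(1))|\theta|^\beta.$$
Hence $r=r_0p^\beta$ with a fixed $r_0>0$. If $p=0$, then $K$ is linear, which contradicts (4.5). By compactness $p$ is bounded away from zero, so $a=O(b)$. The variables $S_{[U(t)]}/b(t)$ are tight, and their limit laws are translates of one stable law. After centering at the median they converge.

(iii) Let $\beta>1$, and take $K_0$ strictly stable. Now $EZ=0$, and (4.2) gives $c=q$. If $q=0$, then $1-\varphi\sim rK_0$ at zero, so $r$ has a fixed value $r_0>0$. By compactness, $r\to r_0$ as $q\to0$ in $\mathcal K$. Relation (4.3) becomes

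$$r=Nr'\lambda^{-\beta},\qquad q'=q\lambda/N. \tag{4.6}$$

Fix an element with $r>0$ and let $N\to\infty$. Then $\lambda=O(N^{1/\beta})$ and $q'\to0$. Hence $\liminf|q(t)|=0$.

Next let $2\le N\le5$ and $q\to0$ in (4.6). Then $\lambda$ is bounded, so $q'\to0$, $r'\to r_0$ and $\lambda/N\sim N^{1/\beta-1}$. Thus there are $\varepsilon_0>0$ and $\vartheta<1$ such that $|q|\le\varepsilon_0$ implies $|q'|\le\vartheta|q|$. By a subsequence argument, for each $\varepsilon\le\varepsilon_0$ and all large $t'$,

$$2\le U(t)/U(t')\le5\ \text{ and }\ |q(t)|\le\varepsilon\qquad\text{imply}\qquad|q(t')|\le\varepsilon.$$

Any large $t'$ can be joined by a finite chain of such steps to a much larger $t$ with $|q(t)|\le\varepsilon$. Therefore $q(t)\to0$. $\square$

PROOF OF (b). We exclude the exceptional case. The idea is to subtract from $S_n$ a suitable multiple of $T_n$ and to show that the overshoot is negligible.

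(i) Choose $u_j\to\infty$ with $U(u_j)\bar F(u_j)\to0$. Let $t_j/u_j\to\infty$ slowly enough, and put $n_j=U(t_j)$. By subadditivity, $n_j\bar F(xt_j)\to0$ for every $x>0$.

Truncation at $t_j$ and Chebyshev's inequality give $(T_{[xn_j]}-xn_jm(t_j))/t_j\to0$ in probability. The variables $\nu(t_j)/n_j$ are uniformly integrable with mean one, so $n_jm(t_j)/t_j\to1$. Hence, for all $x>0$,

$$\frac{T_{[xn_j]}}{t_j}\xrightarrow{P}x,\qquad\frac{\nu(xt_j)}{n_j}\xrightarrow{P}x,\qquad U(xt_j)\sim xn_j,\qquad m(xt_j)\sim m(t_j). \tag{4.7}$$

Fix $p_0<1$ larger than $\sup_xP\{Z=x\}$. We shall twice use the following fact, for $s_j\to\infty$ and constants $A_j,B_j$:

$$\text{if }\liminf P\{|A_jZ(s_j)+B_j|\le C\}\ge p_0,\text{ then }A_j\text{ and }B_j\text{ are bounded.} \tag{4.8}$$

Indeed, otherwise $Z(s_j)$ would lie with this probability in intervals that shrink or move to infinity.

Call a pair $(c,\sigma)$ with $\sigma>0$ *admissible* for $j$ if
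$$P\Big\{\max_{n\le n_j}|S_n-cT_n|\le\sigma\Big\}\ge p_0.$$
Take any admissible pairs $(c_j,\sigma_j)$, and put $Y_j(n)=(S_n-c_jT_n)/\sigma_j$ and $y_j=\sigma_j/|c_j|\le\infty$. Then

$$\max_{n\le n_j'}|Y_j(n)|\xrightarrow{P}0\qquad\text{whenever }n_j'=o(n_j). \tag{4.9}$$

For suppose that $Y_j$ or $-Y_j$ rises by $\varepsilon$ within $n_j'$ steps with probability at least $\delta$. Fix an integer $k>2/\varepsilon$. Each block of $kn_j'$ steps then contains a rise greater than 2 with probability at least $\delta^k$. The number of disjoint blocks tends to infinity, which contradicts admissibility.

In particular, $(\gamma-c_j\kappa)/\sigma_j\to0$ in probability. If $\gamma$ is not a multiple of $\kappa$, this implies $\sigma_j\to\infty$ and $y_j\to\infty$.

(ii) We claim that

$$\liminf m(\varepsilon y_j)/m(t_j)\ge1\qquad\text{for every }\varepsilon>0. \tag{4.10}$$

If $E\kappa<\infty$, this follows from $y_j\to\infty$. Let $E\kappa=\infty$, and suppose that $m(\varepsilon y_j)\le(1-\delta)m(t_j)$ along a subsequence. We may take $\delta>0$ so small that $2\delta/(1-\delta)<1-p_0$. Define $z_j$ by $m(z_j)=(1-\delta)m(t_j)$. Then $z_j\ge\varepsilon y_j$ and $z_j\to\infty$. By (4.7), $z_j=o(t_j)$ and $U(z_j)=o(n_j)$.

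Consider $T_{[U(z_j)]}/z_j$. Truncating its summands at $t_j$ changes it with probability tending to zero. The truncated sum has mean at most
$$U(z_j)m(t_j)/z_j\le2/(1-\delta).$$
So these variables are tight, and their limit laws have finite mean. By (4.9), these are also limit laws of $S_{[U(z_j)]}/(c_jz_j)$. By Lemma 4.1 and the convergence of types, they are stable or degenerate. A stable law on $[0,\infty)$ has infinite mean, so they are degenerate. Therefore $U(z_j)\bar F(xz_j)\to0$, and hence $m(xz_j)\sim m(z_j)$, for every $x>0$.

We can thus choose $z_j'$ and $t_j'$ with
$$z_j'/z_j\to\infty,\qquad m(z_j')\sim m(z_j),\qquad t_j'=o(t_j),\qquad m(t_j')\sim m(t_j).$$
By Lemma 2.1 there are $s_j\le2t_j'$ such that, for large $j$,

$$P\{R(s_j)>z_j'\}\ge\delta/3,\qquad P\{R(s_j)\le2z_j\}\ge p_0. \tag{4.11}$$

The first inequality forces $s_j\to\infty$. Since $U(s_j)=o(n_j)$, relation (4.9) gives
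$$S_{\nu(s_j)}/c_j=s_j+R(s_j)+o_P(z_j).$$
Up to $o_P(1)$, the variable $R(s_j)/z_j$ is thus an affine function of $Z(s_j)$. By (4.8) and the second inequality in (4.11), it is tight. This contradicts the first inequality and proves (4.10).

(iii) If $\gamma=c\kappa$ and $E\kappa=\infty$, then $c\ne0$, the pair $(c,1)$ is admissible and (4.10) fails. So $\gamma$ is not a multiple of $\kappa$. By step (i), the infimum of the admissible $\sigma$ is positive for large $j$. From now on, let $\sigma_j$ be at most twice this infimum.

Apply Lemma 2.1 with $z=\min(\varepsilon y_j,t_j)$. By (4.7) and (4.10), $R(xt_j)/y_j\to0$ in probability. Hence, with constants $A_j(x)>0$ and $B_j(x)$,

$$Y_j(\nu(xt_j))=A_j(x)Z(xt_j)+B_j(x)+o_P(1). \tag{4.12}$$

Take $x=1/2$. By admissibility, (4.7) and (4.8), the left side is tight. By Lemma 2.3, along a subsequence the processes $Y_j([xn_j])$ converge to a Lévy process $Y(x)$.

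This process is not deterministic. Indeed, if $Y(x)=c'x$, then (4.7) shows that $(c_j+c'\sigma_j/t_j,\ \sigma_j/3)$ is admissible for large $j$, contrary to the choice of $\sigma_j$.

Finally, $Y_j(\nu(xt_j))\Rightarrow Y(x)$ by (4.7). By (4.12) and the convergence of types, $Y(x)$ has the type of $Z$ for every $x>0$. Thus $Z$ is stable. $\square$

4.3. *Limit laws with finite variance.* For $0\le\alpha\le1$, let $\tau_\alpha$ have the Mittag-Leffler law with moments $k!\,\Gamma(1+\alpha)^k/\Gamma(1+k\alpha)$. Let $\mathcal N$ be an independent standard normal variable.

We use the theorem of Darling and Kac (1957) in the following form. The ratio $\nu(t)/U(t)$ converges weakly if and only if $U$ is regularly varying, and the limit is then $\tau_\alpha$, where $\alpha$ is the index. For $\alpha<1$ this is equivalent to regular variation of $\bar F$ with index $-\alpha$.

We recall their argument for necessity. If the limit is $\tau$, then $U^{*k}(t)\sim U(t)^kE\tau^k/k!$ by (2.1). Since $EU^{*k}(t\mathbf e)=(EU(t\mathbf e))^k$, the moments of $U(t\mathbf e)/EU(t\mathbf e)$ tend to $k!/E\tau^k\le k!$. This monotone function of $\mathbf e$ therefore converges in law. Its quantiles converge, which gives regular variation.

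COROLLARY 4.1. *Exclude the case $E\kappa<\infty$, $\gamma=c\kappa$. A nondegenerate limit in (4.1) with finite variance has the type of*
$$\mathcal N,\qquad\tau_\alpha,\qquad-\tau_\alpha\qquad\text{or}\qquad\sqrt{\tau_\alpha}\,\mathcal N,\qquad0\le\alpha<1.$$
*Whatever the dependence between $\gamma$ and $\kappa$, the last three types occur if and only if $\bar F$ is regularly varying of index $-\alpha$ and, for some $B(n)>0$, $S_n/B(n)$ converges weakly to $1$, $-1$ or $\mathcal N$, respectively.*

PROOF. Suppose first that $S_{[U(t)]}/b(t)$ converges to a normal or degenerate law with exponent $K$. Then $U(t)P\{|\gamma|>\varepsilon b(t)\}\to0$ for all $\varepsilon>0$. Put $\chi_k=e^{i\theta\gamma_k/b(t)}$ and $f=E\chi_1$. As in Lindeberg's replacement method, write

$$E[\Pi_n-f^n;T_n\le t]=\sum_{k=1}^nf^{n-k}E[\Pi_{k-1}(\chi_k-f);T_n\le t].$$

The $k$th term vanishes if its event is replaced by $\{T_n-\kappa_k\le t\}$. By symmetry, its modulus is therefore at most
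$$E[|\chi_n-f|;\nu(t)=n]\le\varepsilon P\{\nu(t)=n\}+2P\{|\chi_1-f|>\varepsilon\}P\{\nu(t)\ge n\}.$$
By (2.1), the sum over $k$ and $n$ is at most $(\varepsilon+o(1))U(t)$. Now (2.2) gives

$$Ee^{i\theta S_{\nu(t)}/b(t)}-Ee^{-K(\theta)\nu(t)/U(t)}\to0. \tag{4.13}$$

With the Darling–Kac theorem, this proves sufficiency.

Conversely, let $Z$ have finite variance and not be normal. By Theorem 4.2, Condition E holds and we may take $a\equiv0$. By Theorem 4.1 and Lemma 4.1, $K_t\to K$, where $K$ is a nonzero multiple of $i\theta$ or of $\theta^2$. So (4.13) holds, and it determines the weak limit points of $\nu(t)/U(t)$ uniquely. The Darling–Kac theorem gives the stated types and conditions.

The types are distinct, because for $\alpha<1$ the support of $\tau_\alpha$ is $[0,\infty)$ and $E\tau_\alpha^2$ is strictly decreasing in $\alpha$. $\square$

**5. Mixed max–sum processes with renewal stopping.** We now determine which of the sufficient conditions of Silvestrov and Teugels (2004) follow from convergence at a single time. Assume that

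$$\Big(\frac{M_{\nu(t)}-a_1(t)}{b_1(t)},\ \frac{S_{\nu(t)}}{b(t)}\Big)\Longrightarrow(Y,Z)\qquad\text{as }t\to\infty, \tag{5.1}$$

where $Y$ is nondegenerate and $P\{Z\ne0\}>0$. If $\xi$ is attracted to a Fréchet law, we assume the usual normalization $a_1\equiv0$.

5.1. *Necessary conditions.* Consider the array
$$(\xi',\gamma',\kappa')=\big((\xi-a_1(t))/b_1(t),\ \gamma/b(t),\ \kappa/t\big)$$
with $[U(t)]$ terms in a row. Their conditions read as follows.

- Condition A: $U(t)P\{\xi'>u\}\to\pi(u)$ at the continuity points of $\pi$, where $e^{-\pi}$ is a distribution function.
- Condition B: the row sums of $(\gamma',\kappa')$ converge weakly.
- Condition C: at continuity points with $\pi(u)<\infty$, the measures $U(t)P\{\xi'>u,(\gamma',\kappa')\in\cdot\}$ converge on bounded continuous functions that vanish near the origin.
- Condition D$_1$: the limiting subordinator is strictly increasing.

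Under these conditions, their Theorems 3.1 and 3.2 show that the normalized process $(M_{\nu(tx)},S_{\nu(tx)},T_{\nu(tx)})$, $x>0$, converges in finite-dimensional distributions and in the $J$-topology.

THEOREM 5.1. *Let (5.1) hold. Then $(M_{[U(t)]},S_{[U(t)]})$ converges weakly under the same normalization. Moreover, the following statements are equivalent:*

(a) *$b$ is regularly varying with positive index;*

(b) *$T_{\nu(t)}/t$ converges weakly;*

(c) *Conditions A–C and D$_1$ hold.*

PROOF. In (3.8) the function $\mu(t)$ converges. For $\rho>0$ this holds because $a_1\equiv0$ and $Q$ is regularly varying at zero. Hence $(U(t)\eta^*(t),S_{\nu(t)}/b(t))\Rightarrow(\Theta,Z)$, where $\Theta$ has a continuous law. For $v,s\ge0$ put

$$L(v,\theta)=1-E[e^{i\theta Z};\Theta>v],\qquad K_t(v,\theta,s)=U(t)\big(1-E[e^{i\theta\gamma'-s\kappa'};\eta>v/U(t)]\big).$$

By Theorem 4.1, $K_t(v,\theta,0)$ is bounded for large $t$. Apply (2.3) to $\chi=e^{i\theta\gamma'}\mathbf 1\{\eta>v/U(t)\}$ at a level $t'$ with $U(t)/U(t')\to N$. Since $b(t)/b(t')\to N^{1/\beta}$, we get

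$$\limsup_{t\to\infty}\big|K_t(v,\theta,0)-NL(v/N,\theta N^{-1/\beta})\big|\le C(v,\theta)N^{-1/2}.$$

So $K_t(v,\theta,0)$ converges. As both marginals converge, this proves the first assertion. The limit is nonzero for $(v,\theta)\ne(0,0)$: its real part is at least $v$, and Theorem 4.1 covers $v=0$.

The quoted theorems show that (c) implies (b). If (b) holds, then Theorem 4.1, applied to $\gamma=\kappa$, shows that $U$ is regularly varying with positive index. Since $b\sim B(U)$, this is equivalent to (a).

Assume (a), and let $\alpha\in(0,1]$ be the index of $U$. By Karamata's theorem, $K_t(0,0,s)\to s^\alpha/\Gamma(1+\alpha)$. This gives Condition D$_1$ and shows that $K_t(v,\theta,s)$ is bounded. Take Laplace transforms in (2.2). For $s>0$,

$$\frac{K_t(v,\theta,0)}{K_t(v,\theta,s)}=\int_0^\infty se^{-sx}\big(1-E\Pi_{\nu(tx)}\big)\,dx\to\int_0^\infty se^{-sx}L(vx^\alpha,\theta x^{\alpha/\beta})\,dx.$$

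For $(v,\theta)\ne(0,0)$ the numerator has a nonzero limit and the denominator is bounded. Hence $K_t(v,\theta,s)$ converges. Taking $v=0$ gives Condition B. Condition A follows from (3.8).

Finally, $K_t(v,\theta,s)-K_t(0,\theta,s)$ is the transform of the measure $U(t)P\{\eta\le v/U(t),(\gamma',\kappa')\in\cdot\}$. These measures have mass $v$ and are tight by Condition B, so they converge weakly. With $v=\pi(u)$ this gives Condition C. $\square$

5.2. *Convergence without regular variation.* Statements (a)–(c) are not consequences of (5.1).

THEOREM 5.2. *There is a positive vector $(\xi,\gamma,\kappa)$ for which $(M_{\nu(t)},S_{\nu(t)})/b(t)$ converges weakly to a limit with nondegenerate components, although none of the functions $\bar F$, $U$ and $b$ is regularly varying.*

PROOF. We distort the time axis of a self-similar renewal measure and show that the result is still a renewal measure. Let
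$$p_r(y)=(4\pi)^{-1/2}\,r\,y^{-3/2}e^{-r^2/(4y)}$$
be the density with Laplace transform $e^{-r\sqrt s}$. For small $\varepsilon\ge0$ put

$$u(x,y)=\frac1{\sqrt\pi}\int_0^\infty p_r(x)p_r(y)\,r^{-1/2}dr,\qquad V(y)=y(1+\varepsilon\cos\log y).$$

The function $V$ is strictly increasing. Define $J_\varepsilon(r,s)=\int_0^\infty e^{-sV(y)}p_r(y)\,dy$ and

$$I_\varepsilon(\theta,s)=\iint e^{-\theta x-sV(y)}u(x,y)\,dx\,dy=\frac1{\sqrt\pi}\int_0^\infty e^{-r\sqrt\theta}J_\varepsilon(r,s)\,r^{-1/2}dr.$$

Let $\Psi_\varepsilon=1/I_\varepsilon$. Thus $\Psi_0=(\sqrt\theta+\sqrt s)^{1/2}$.

(i) We continue $I_\varepsilon$ analytically to a neighbourhood of $|\arg\theta|,|\arg s|\le2\pi/3$ by rotating the $y$-integration to the ray $\arg y=-\frac12\arg s$. On this ray,
$$\operatorname{Re}(sy)\ge|sy|/2,\qquad\operatorname{Re}(1/y)\ge1/(2|y|),\qquad|V(y)-y|\le C\varepsilon|y|.$$
Write $D_1=\theta\partial_\theta$ and $D_2=s\partial_s$. For $k=0,1$ and small $\varepsilon$,

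$$|D_2^k(J_\varepsilon-J_0)|\le C\varepsilon r|s|\int_0^\infty y^{-1/2}e^{-|s|y/4-r^2/(8y)}dy\le C\varepsilon r|s|^{1/2}e^{-r|s|^{1/2}/3}.$$

Put $W=|\theta|^{1/2}+|s|^{1/2}$. Since $\operatorname{Re}\sqrt\theta\ge|\theta|^{1/2}/2$, integration in $r$ gives, for $j,k\in\{0,1\}$,
$$|D_1^jD_2^k(I_\varepsilon-I_0)|\le C\varepsilon|\theta|^{j/2}|s|^{k/2}W^{-1/2-j-k}.$$
The function $I_0$ satisfies the same bounds without the factor $\varepsilon$, and $|I_0|\ge W^{-1/2}$. So for small $\varepsilon$ the function $I_\varepsilon$ has no zeros in the sectors, and the quotient rule yields

$$|D_1^jD_2^k(\Psi_\varepsilon-\Psi_0)|\le C\varepsilon|\theta|^{j/2}|s|^{k/2}W^{1/2-j-k}. \tag{5.2}$$

(ii) Let $\mathcal C$ be the contour, oriented upwards, formed by the arc $|z|=1$, $|\arg z|\le2\pi/3$, and the two rays $|z|\ge1$, $\arg z=\pm2\pi/3$. Put

$$g_\varepsilon(x,y)=-\frac1{(2\pi i)^2}\int_{\mathcal C/x}\int_{\mathcal C/y}e^{\theta x+sy}\,\partial_\theta\partial_s\Psi_\varepsilon(\theta,s)\,ds\,d\theta.$$

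This function is real by conjugation symmetry. The mixed derivative is analytic and $O(|\theta s|^{-7/8})$. We may therefore replace both contours by a fixed small multiple of $\mathcal C$. Fubini's theorem and Cauchy's formula then show that $g_\varepsilon$ has Laplace transform $-\partial_\theta\partial_s\Psi_\varepsilon$.

From $\Psi_0=(4\pi)^{-1/2}\int_0^\infty(1-e^{-r(\sqrt\theta+\sqrt s)})\,r^{-3/2}dr$ we obtain, with a constant $c_0>0$,

$$g_0(x,y)=\frac{xy}{\sqrt{4\pi}}\int_0^\infty p_r(x)p_r(y)\,r^{-3/2}dr=c_0(xy)^{-1/2}\big(x^{-1}+y^{-1}\big)^{-3/4}.$$

On the contours $\mathcal C/x$ and $\mathcal C/y$ we have $|\theta|\ge1/x$ and $|s|\ge1/y$. So (5.2) with $j=k=1$ gives $|g_\varepsilon-g_0|\le C\varepsilon g_0$. Fix $\varepsilon>0$ so small that $g_0/2\le g_\varepsilon\le2g_0$. Then

$$\Psi_\varepsilon(\theta,s)=\iint\big(1-e^{-\theta x-sy}\big)\frac{g_\varepsilon(x,y)}{xy}\,dx\,dy,\qquad\theta,s>0.$$

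Indeed, the two sides have the same mixed derivative. By (5.2) and $g_\varepsilon\le2g_0$, on both sides the derivative in either variable tends to zero as the other variable tends to infinity. Both sides also vanish at the origin. Thus $\Psi_\varepsilon$ is the Laplace exponent of a bivariate subordinator.

(iii) Let $(\gamma,\kappa)$ be the value of this subordinator at an independent standard exponential time. Its Laplace transform is $1/(1+\Psi_\varepsilon)$, so $\sum_nEe^{-\theta S_n-sT_n}=1+I_\varepsilon(\theta,s)$. By uniqueness of Laplace transforms and the homogeneity of $u$,

$$\sum_{n\ge0}E[e^{-\theta S_n};T_n\le V(y)]=1+y^{1/4}\omega(\theta y),\qquad\omega(\theta)=\int_0^1\!\!\int_0^\infty e^{-\theta x}u(x,z)\,dx\,dz.$$

Here $\omega(0)=1/\Gamma(5/4)$. Also $\Psi_\varepsilon(\theta,0)=\theta^{1/4}$. Put $b=V^{-1}$. Identity (2.2) gives

$$1-Ee^{-\theta S_{\nu(t)}/b(t)}\to\theta^{1/4}\omega(\theta).$$

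So $S_{\nu(t)}/b(t)\Rightarrow Z$, where $Z$ is finite and nondegenerate.

On the other hand, $U(t)=1+\omega(0)b(t)^{1/4}$, and $V$ is not regularly varying. Hence neither $b$ nor $U$ is regularly varying. By Karamata's theorem, neither is $\bar F$.

Finally, let $\xi=\gamma/\mathbf e$ with a new independent $\mathbf e$. Given all $(\gamma_k,\kappa_k)$, the variable $1/M_{\nu(t)}$ is exponential with rate $S_{\nu(t)}$. Therefore $(M_{\nu(t)},S_{\nu(t)})/b(t)\Rightarrow(Z/\mathbf e,Z)$. $\square$

**6. Examples and remarks.** We illustrate the results and indicate their limits.

6.1. *Special limit laws for maxima.* In (3.6), the function $l(v)=v/(1-e^{-v})$ gives the classical extreme value laws. The largest member of $\mathcal L$, $l(v)=1+v$, gives the laws $1/(1+\pi(x))$, among them the logistic law. The smallest member, $l(v)=\max(1,v)$, gives the generalized Pareto laws, among them the uniform and exponential laws.

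Every limit law is absolutely continuous, and $1-\Lambda\sim\pi$ at its right endpoint. In particular, no choice of $(\xi,\kappa)$ makes the stopped maximum asymptotically normal. Step (iv) of the proof shows that every limit law is already attained with a slowly varying $\bar F$. This applies, for example, to the limits obtained under joint attraction with any index $\alpha\in(0,1)$.

6.2. *A stable limit under Condition E.* Let $\gamma_k$ be the length of the $k$th excursion from zero of a simple symmetric random walk. Let $\log\kappa_k$ be the maximum of the walk on this excursion. Then $\bar F(t)\sim1/(2\log t)$ and $P\{\kappa_{\nu(t)}>t\}=U(t)\bar F(t)\to1$.

With probability tending to one, $S_{\nu(t)}$ is therefore the time of the first return to zero after a visit to $k=[\log t]+1$. By reflection, this time is distributed as the hitting time of $2k$. So $S_{\nu(t)}/(\log t)^2$ converges to a positive stable law of index $1/2$. Thus a stable limit does not imply that Condition E fails, and it does not determine the tail index of the waiting times.

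6.3. *What remains open.* For sums with a limit of infinite variance, our theorems determine the behavior of the summands but do not give an explicit list of the limit laws. If $a\equiv0$ and $b$ is regularly varying with positive index, the argument of Theorem 5.1 with $v=0$ shows that the limit arises from joint attraction of $(S_n,T_n)$. The limit in Theorem 5.2 is also of this kind, since it does not depend on $\varepsilon$. We do not know whether irregular waiting times can produce a law that no regularly varying $U$ produces.

We have stopped the process at $\nu(t)$, as Silvestrov and Teugels (2004) do. Identity (2.2) is not available at $\nu(t)-1$, and we make no claim about that version.
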